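\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}P}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vep}{\varepsilon}

\title[K\"ahler diameter rigidity]{K\"ahler diameter rigidity without the
Frankel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short classical proof of the theorem of Datar and Seshadri that the
Fubini-Study metric is the only K\"ahler metric with $\BK\ge1$ and diameter
$\pi/\sqrt2$. The proof rests on the maximum principle, and needs neither the
theorem of Mori and Siu-Yau nor pluripotential theory.
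\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of complex
dimension $n$, with $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$. The
model is $\omega_{\PP^n}=\sqrt{-1}\partial\bar\partial\log(1+|z|^2)$, whose
holomorphic sectional curvature $H$ equals $2$ and whose diameter is
$D:=\pi/\sqrt2$. The deviation of the curvature of $M$ from that of the model
is the tensor
\[
S_{i\bar jk\bar l}:=R_{i\bar jk\bar l}-g_{i\bar j}g_{k\bar l}
-g_{i\bar l}g_{k\bar j}.
\]
As in \cite{LW,TY,LY}, the condition $\BK\ge1$ on the \emph{bisectional
curvature} means that
\begin{equation}\label{eq:bk}
S(U,\bar U,W,\bar W)\ge0\qquad\text{for all }U,W\in T_x^{1,0}M,\ x\in M.
\end{equation}
It implies $H\ge2$, and hence $\diam(M)\le D$ (Tsukamoto \cite{Ts}, Li-Wang
\cite{LW}). This note gives a new proof of the equality case.

\begin{thm}[Datar-Seshadri \cite{DS}]\label{main}
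If $\BK\ge1$ and $\diam(M,\omega)=\pi/\sqrt2$, then $(M,\omega)$ is
holomorphically isometric to $(\PP^n,\omega_{\PP^n})$.
\end{thm}

\begin{rem}
For unit vectors, \eqref{eq:bk} reads
$R(U,\bar U,W,\bar W)\ge1+|g(U,\bar W)|^2$. The last term is not displayed in
the definition in \cite{DS}, but it is used in the proof there, for instance to
get $\Rc\ge(n+1)\omega$. It cannot be omitted: a nearly round ellipsoid of
diameter $D$ would then be a counterexample with $n=1$.
\end{rem}

Two partial results preceded Theorem \ref{main}. Tam and Yu \cite{TY} treated
manifolds containing complex submanifolds of dimensions $k$ and $n-1-k$ at
distance $D$. Liu and Yuan \cite{LY} showed that maximal diameter forces the
existence of a totally geodesic holomorphic sphere of curvature $2$. They then
identified $M$ with $\PP^n$ by the solution of the Frankel conjecture
\cite{Mori,SY}, but needed a volume hypothesis to see that the sphere has degree
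one. Chu, Lee and Zhu \cite{CLZ} have since constructed the sphere assuming only
$H\ge2$. The proof of the full theorem in \cite{DS} also starts from the Frankel
conjecture. It uses the complex Hessian comparison of \cite{TY}, extended across
the cut locus as an inequality of currents in \cite{Lott}, then a monotonicity
formula for Lelong numbers, and finally the uniqueness of the K\"ahler-Einstein
metric on $\PP^n$.

Our proof uses none of these four ingredients. We work with the closed form
\[
\rho:=\Rc(\omega)-(n+1)\omega .
\]
In a unitary frame $\rho_{i\bar j}=\sum_aS_{i\bar ja\bar a}$, so $\rho\ge0$. We
show that on the sphere of Liu and Yuan the function $\varphi=\rho/\omega$
satisfies $\varphi_{1\bar1}\ge2\varphi$, and so vanishes. Since
$h^{1,1}(M)=1$ by Bochner's formula, $\rho$ then vanishes on all of $M$, which
gives $H\equiv2$.

Estimating the Ricci form on the sphere was suggested, and left open, in the
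last remark of \cite{LY}. The step that achieves this is Proposition
\ref{prop:key}. It adapts Berger's computation for K\"ahler-Einstein metrics
\cite{Be,GK}, and combines it with a second variation at a zero of the curvature
of the kind used by Mok \cite{Mok}. The existence of the sphere is reproved
below, so that only textbook facts are quoted.

\section{Extremal spheres and an inequality for the Ricci form}

We need the simplest case of Bony's maximum principle \cite{Bony}, which follows
from Hopf's barrier argument.

\begin{lem}\label{lem:bony}
Let $Y$ be a smooth nowhere vanishing vector field and $u\ge0$ a smooth function
with $Y(Yu)\le C|\nabla u|$. If $u(m)=0$, then $u$ vanishes near $m$ on the
integral curve of $Y$ through $m$.
\end{lem}

\begin{proof}
Take a small coordinate box $|x|,|y|<\delta$ centred at $m$, with $x\in\RR$ and
$Y=\partial_x$. Changing $C$, we may use the Euclidean gradient. Suppose that
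$u(a,0)>0$, say with $a>0$. Fix $k$ so large that
$P=\{k|y|^2-a\le x\le a\}$ lies in the box and $u>0$ on its face $x=a$. The
function $w=e^{\lambda(x+a-k|y|^2)}-1$ vanishes on the rest of $\partial P$, and
for large $\lambda$ it satisfies $w_{xx}>C|\nabla w|$ on $P$. For small
$\vep>0$, the function $u-\vep w$ is non-negative on $\partial P$ and negative
at $m$, so it has an interior minimum. There $\nabla u=\vep\nabla w$ and
$u_{xx}\ge\vep w_{xx}>C|\nabla u|$, a contradiction.
\end{proof}

The next statement is due to \cite{LY,CLZ}. Our proof is a shortened form of
their arguments. Applying the maximum principle in the single direction
$J\nabla d_p$, where $d_p=d(p,\cdot)$, replaces both the complex Hessian
comparison in \cite{LY} and the conformal deformation in \cite{CLZ}.

\begin{prop}\label{prop:sphere}
If $H\ge2$ and $\diam(M)=D$, there is a totally geodesic holomorphic isometric
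immersion $F:(\PP^1,\omega_{\PP^1})\to M$, and $H=2$ on its tangent planes.
\end{prop}

\begin{proof}
Choose $p,q$ with $d(p,q)=D$, and call a unit speed minimizing geodesic from $p$
to $q$ a \emph{segment}. Put $s(t)=\sin(\sqrt2t)/\sqrt2$. Along any unit speed
geodesic $\gamma$, the index form of $V=sJ\gamma'$ on $[0,r]$ satisfies
\begin{equation}\label{eq:index}
I_r(V,V)=\int_0^r\big((s')^2-H(\gamma')s^2\big)\,dt\le s(r)s'(r).
\end{equation}
On a segment, $I_D$ is non-negative on fields vanishing at both ends, while
$I_D(V,V)\le0$. Hence $V$ is a Jacobi field. The Jacobi equation gives
$H(\gamma')=2$. Moreover $V(0)=0$ and $V'(0)=Jv$, where $v=\gamma'(0)$, so
\begin{equation}\label{eq:jacobi}
(d\exp_p)_{tv}(tJv)=s(t)J\gamma'(t).
\end{equation}

We claim that if $v$ is the initial velocity of a segment, then so is
$e^{\theta J}v$ for all $\theta\in\RR$. Work in a small neighbourhood of the
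midpoint $m$ of the segment, away from the cut loci of $p$ and $q$, and set
\[
u=d_p+d_q-D\ge0,\qquad Y=J\nabla d_p .
\]
The zeros of $u$ are the points lying on segments. By \eqref{eq:index} and the
index lemma, $\nabla^2d_p(J\nabla d_p,J\nabla d_p)\le\sqrt2\cot(\sqrt2d_p)$, and
likewise for $d_q$. Since $Y=-J\nabla d_q+J\nabla u$,
\begin{align*}
Y(Yu)&=\nabla^2d_p(Y,Y)+\nabla^2d_q(Y,Y)+\langle\nabla_YY,\nabla u\rangle\\
&\le\sqrt2\cot(\sqrt2d_p)+\sqrt2\cot(\sqrt2d_q)+C|\nabla u|\le C|\nabla u|.
\end{align*}
The last step holds because the two angles lie in $(0,\pi)$ and have sum at
least $\pi$. Let $c(\theta)$ be the integral curve of $s(D/2)Y$ through $m$. For
small $|\theta|$ we have $u=0$ on $c$ by Lemma \ref{lem:bony}, and $d_p=D/2$ on
$c$ since $Y\perp\nabla d_p$. Thus $c(\theta)=\exp_p(\frac D2v(\theta))$ for a
smooth curve $v(\theta)$ of initial velocities of segments. As $d\exp_p$ is
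injective at $\frac D2v(\theta)$, comparing $c'=s(D/2)Y$ with \eqref{eq:jacobi}
gives $v'(\theta)=Jv(\theta)$, that is, $v(\theta)=e^{\theta J}v$. This applies
to every segment, so the closed set $\{\theta:\exp_p(De^{\theta J}v)=q\}$ is
also open. The claim follows.

Now let $F(t,\theta)=\exp_p(te^{\theta J}v)$ for $0\le t\le D$. By the claim,
$F$ is a continuous map on the sphere with metric $dt^2+s(t)^2d\theta^2$, which
is $(\PP^1,\omega_{\PP^1})$. By \eqref{eq:jacobi},
$\partial_\theta F=sJ\partial_tF$. So $F$ is holomorphic and isometric away from
the poles, and hence everywhere, by Riemann's removable singularity theorem and
continuity. Its second fundamental form is complex bilinear and vanishes on
$(\partial_t,\partial_t)$, so it is zero.
\end{proof}

We come to the main point. Components are taken in a unitary frame
$e_1,\dots,e_n$, after covariant differentiation.

\begin{prop}\label{prop:key}
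Suppose that $\BK\ge1$ on $M$, and that $S_{1\bar11\bar1}=0$ at a point $x$.
Then, at $x$,
\[
\nabla_1\nabla_{\bar1}\rho_{1\bar1}\ge2\rho_{1\bar1}.
\]
\end{prop}

\begin{proof}
The tensor $S$ has the symmetries of $R$. It also satisfies the second Bianchi
identity, because $R-S$ is parallel. Apply \eqref{eq:bk} to $e_1+zU$ and
$e_1-zU$, where $z\in\CC$. The mixed terms cancel by symmetry, leaving
\[
0\le-2\operatorname{Re}\big(z^2S(U,\bar e_1,U,\bar e_1)\big)
+|z|^4S(U,\bar U,U,\bar U).
\]
Letting $z\to0$ from all directions shows that $S(U,\bar e_1,U,\bar e_1)=0$ for
every $U$. By polarization,
\begin{equation}\label{eq:null}
S_{a\bar1b\bar1}=0\qquad\text{for all }1\le a,b\le n.
\end{equation}
Two applications of the Bianchi identity give
\begin{equation}\label{eq:berger}
\nabla_1\nabla_{\bar1}\rho_{1\bar1}
=\sum_a\nabla_1\nabla_{\bar a}S_{1\bar1a\bar1}
=\sum_a\nabla_{\bar a}\nabla_aS_{1\bar11\bar1}
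+\sum_a[\nabla_1,\nabla_{\bar a}]S_{1\bar1a\bar1}.
\end{equation}

The first sum on the right is non-negative. Indeed, if $e_1$ is parallel
transported along any geodesic through $x$, the function $S_{1\bar11\bar1}\ge0$
has a minimum at $x$. Hence
$(\nabla_a\nabla_{\bar a}+\nabla_{\bar a}\nabla_a)S_{1\bar11\bar1}\ge0$. The two
terms here are equal: by the Ricci identity their difference is a linear
combination of the $S_{b\bar11\bar1}$ and their conjugates, which vanish by
\eqref{eq:null}.

By the Ricci identity, the second sum is
\begin{equation}\label{eq:comm}
\sum_{a,b}\big(2R_{1\bar1b\bar a}S_{1\bar1a\bar b}
-R_{1\bar a1\bar b}S_{b\bar1a\bar1}-R_{1\bar aa\bar b}S_{1\bar1b\bar1}\big).
\end{equation}
Both terms with a minus sign vanish by \eqref{eq:null}. Since
$R_{1\bar1b\bar a}=S_{1\bar1b\bar a}+\delta_{ab}+\delta_{a1}\delta_{b1}$, what
remains is $2\sum_{a,b}|S_{1\bar1a\bar b}|^2+2\rho_{1\bar1}\ge2\rho_{1\bar1}$.
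\end{proof}

\begin{ex}[The role of bisectional curvature]
The product of two spheres of curvature $4$ has $H\ge2$ and diameter $D$ (cf.\
\cite{CLZ}), and its diagonal is a sphere as in Proposition \ref{prop:sphere}.
For $e_1$ tangent to the diagonal, $S_{1\bar12\bar2}=1$ and
$|S_{2\bar12\bar1}|=2$. So \eqref{eq:null} fails, and \eqref{eq:comm} equals
$4-4=0$, as it must on a symmetric space. Here $\rho=\omega$, so Proposition
\ref{prop:key} is false if one assumes only $H\ge2$.
\end{ex}

\section{Proof of the theorem}

Recall from \cite{BG,GK} that when the bisectional curvature is positive, every
harmonic real $(1,1)$-form $\eta$ is a constant multiple of $\omega$. Indeed, in
a unitary frame diagonalizing $\eta$, with eigenvalues $\lambda_a$, the
curvature term in Bochner's formula is a positive multiple of
$\sum_{a<b}R_{a\bar ab\bar b}(\lambda_a-\lambda_b)^2$. Integration shows that
$\eta$ is parallel and that its eigenvalues coincide.

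\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ from Proposition \ref{prop:sphere} and write
$F^*\rho=\varphi\,\omega_{\PP^1}$, so that $\varphi\ge0$. At a maximum point of
$\varphi$, choose $e_1$ tangent to the sphere. Then $S_{1\bar11\bar1}=0$. Since
$F$ is totally geodesic, pull-back by $F$ commutes with covariant
differentiation, and Proposition \ref{prop:key} gives
\[
0\ge\nabla_1\nabla_{\bar1}\varphi=\nabla_1\nabla_{\bar1}\rho_{1\bar1}
\ge2\max\varphi .
\]
Therefore $F^*\rho=0$.

By the Hodge theorem and the fact recalled above, $\rho=c\,\omega+d\beta$ for a
constant $c$. Integrating over the sphere gives $c=0$. Thus
$\int_M\rho\wedge\omega^{n-1}=0$, and since $\rho\ge0$ we get $\rho\equiv0$. Now
in every unitary frame at every point, \eqref{eq:bk} yields
\[
0\le S_{1\bar11\bar1}\le\sum_aS_{1\bar1a\bar a}=\rho_{1\bar1}=0,
\]
so $H\equiv2$. In particular the sectional curvature is positive, and $M$ is
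simply connected by Synge's theorem. A complete simply connected K\"ahler
manifold with $H\equiv2$ is holomorphically isometric to
$(\PP^n,\omega_{\PP^n})$ \cite[Chapter IX, \S7]{KN}.
\end{proof}

\end{document}
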